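# Global solutions without smallness conditions for a model of multiphase flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amadori and Corli proved global existence for an isothermal model of multiphase flow under two restrictions on the total variation of the data. We remove both. In Eulerian coordinates, a global entropy solution exists for every bounded density and velocity and every vapor fraction of bounded variation. If the vapor fraction is also Lipschitz, BV data of any size away from vacuum have a global BV solution without vacuum. We also obtain the time-uniform BV bound of Amadori and Corli under an algebraic, rather than logarithmic, threshold.

## 1. Introduction

Let $\mathsf a\in C^1([0,1])$ be positive. We study

$$v_t-u_x=0,\qquad u_t+p_x=0,\qquad \lambda_t=0,\qquad p=\mathsf a(\lambda)^2/v, \tag{1}$$

and its Eulerian form, with $\rho=1/v$:

$$\rho_t+(\rho u)_X=0,\qquad (\rho u)_t+\big(\rho u^2+\mathsf a(\lambda)^2\rho\big)_X=0,\qquad (\rho\lambda)_t+(\rho\lambda u)_X=0. \tag{2}$$

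For (1), write $a(x)=\mathsf a(\lambda_0(x))$, $a_*=\inf a$, $a^*=\sup a$ and $q=\log p$. Put

$$A=2\sup_{x_0<\dots<x_n}\sum_j\frac{|a(x_j)-a(x_{j-1})|}{a(x_j)+a(x_{j-1})},\qquad V(t)=\mathrm{TV}\,q(\cdot,t)+\frac{\mathrm{TV}\,u(\cdot,t)}{a_*},\qquad V=V(0).$$

A *BV solution* on $[0,T]$ is a weak solution of (1) such that $(q,u)$ and $V(t)$ are bounded, $t\mapsto(q,u)$ is Lipschitz for the $L^1$ distance, and

$$(u^2/2-a^2\log v)_t+(pu)_x\le0 .$$

In particular, it stays away from vacuum.

### Known results

For constant $\lambda$, Nishida [13] proved global existence for all BV data. Huang–Wang [10] and LeFloch–Shelukhin [11] treated bounded data with vacuum.

For variable $\lambda$, Amadori and Corli [1, Theorem 2.2] obtained a global BV solution with $\sup_tV(t)<\infty$ if, for some $m>0$,

$$V<2(1-2A)m,\qquad A<\frac{1-\sqrt{d(m)}}{2-\sqrt{d(m)}} .$$

Their damping coefficient satisfies $\tanh^2(m/2)\le d(m)<1$ [1, Lemma 5.6, Remark 5.7]. So their hypotheses force

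$$A<\tfrac12,\qquad V<2(1-2A)\log\frac{2-3A}{A}. \tag{3}$$

Asakura and Corli [5] proved an analogous conditional result by path decomposition. Amadori, Baiti, Corli and Dal Santo [2, 3] allowed large jumps when $\lambda_0$ is piecewise constant with one or two jumps. They still require $V$ to lie below a threshold, which grows logarithmically as the jumps tend to zero. Existence for all data is left open in [1–3], even for one jump.

For the polytropic analogue of (2), with $p=k\rho^\gamma e^{2s}$, $\gamma>1$ and $s$ transported, Lu [12] obtained bounded solutions when $\mathrm{TV}\,s_0<1$.

### New results

**Theorem 1 (arbitrary data).** *Let $\rho_0,u_0\in L^\infty(\mathbb R)$, $\rho_0\ge0$, and $\lambda_0\in BV(\mathbb R;[0,1])$. Then (2) has a weak solution on $\mathbb R\times[0,\infty)$ with these data. It satisfies*

$$e_t+\big((e+p)u\big)_X\le0,\qquad e=\tfrac12\rho u^2+\mathsf a(\lambda)^2\rho\log\rho,$$

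*in the weak form that includes the initial data. Moreover, $0\le\lambda\le1$ and $\mathrm{TV}\lambda(\cdot,t)\le \mathrm{TV}\lambda_0$ for a.e. $t$. For each $T$ there are $\kappa,\mu>0$ with $\rho e^{\kappa|u|}\in L^{2+\mu}_{\rm loc}(\mathbb R\times[0,T])$.*

**Theorem 2 (no blow-up for Lipschitz $\lambda_0$).** *Let $q_0,u_0,\lambda_0\in BV(\mathbb R)$, with $\lambda_0$ Lipschitz. Then (1) has a global solution that is a BV solution on every $[0,T]$. On that interval $V(t)\le C_TV$, where $C_T$ depends only on $T$, $a$ and $\|(q_0,u_0)\|_\infty$.*

**Theorem 3 (time-uniform bound, jumps allowed).** *Let $q_0,u_0,\lambda_0\in BV(\mathbb R)$ and*

$$A\,(2+V)\le1. \tag{4}$$

*Then (1) has a global BV solution with $(q,u)$ bounded and $V(t)\le23V$ for all $t\ge 0$.*

Theorems 1 and 2 impose no size restriction. Theorem 3 strictly contains [1, Theorem 2.2]. Indeed, $\log s\le s/5+\log5-1$ gives $2A\log\frac{2-3A}A<1$, so (3) implies (4). For $A=0.01$, (3) requires $V<10.4$, whereas (4) allows $V\le98$.

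When neither Theorem 2 nor Theorem 3 applies, we do not prove that the solution of Theorem 1 remains BV or free of vacuum. We make no claim about uniqueness.

The main tool is an estimate for a pair of exponential entropies whose exponents vary in space and time (§3). It depends on $a$ only through its bounds and its total variation, which may be arbitrarily large. The estimate controls only small exponential moments, so we also prove a Young measure reduction that needs no more than this (§5).

## 2. The Glimm scheme

Write $s^\pm=\max(\pm s,0)$, and $g(s)=\sinh s-s$ for $s\ge0$.

By [1, §3.2], every Riemann problem for (1) is uniquely solved by a 1-wave, a stationary contact across which $q$ and $u$ are continuous, and a 3-wave. Rarefactions have strength $\varepsilon>0$ and shocks have strength $\varepsilon<0$. From left to right across a wave,

$$\Delta u=2a\big(\varepsilon-g(\varepsilon^-)\big),\qquad \Delta q=-2\varepsilon\ \text{ (family 1)},\qquad \Delta q=2\varepsilon\ \text{ (family 3)}. \tag{5}$$

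Characteristic speeds are $\pm p/a$. A shock between pressures $p$ and $\tilde p$ has speed $\pm\sqrt{p\tilde p}/a$.

### 2.1 An interaction lemma

Consider, from left to right, a 3-wave $\alpha$, a 1-wave $\beta_1$, a contact from $a_-$ to $a_+$, and a 3-wave $\beta_3$. By (5), the Riemann problem for the extreme states has strengths

$$\varepsilon_1=\beta_1-y,\qquad \varepsilon_3=\alpha+\beta_3-y$$

for some $y$. Define $r$, $s\ge0$ and $c\in[0,1)$ by

$$r=\frac{|a_+-a_-|}{a_++a_-},\qquad a_+g(s)=a_-g(\alpha^-)+a_+g(\beta_3^-),\qquad \frac c{1-c}=\frac{a_+g'(s)}{a_-+a_+}.$$

**Lemma 4.** *Let $r\le1/4$.*

(a) *If $\varepsilon_1,\varepsilon_3\ge0$, then $y\ge-r|\alpha|$.*

(b) *In all cases, $y\le r|\alpha|+c(\alpha^++\beta_3^+)$.*

(c) *If $\varepsilon_3\ge0$, then $y\le r|\alpha|+\beta_1^++\alpha^-+\beta_3^-$.*

(d) $|\varepsilon_1|+|\varepsilon_3|\le(1+2r)|\alpha|+|\beta_1|+|\beta_3|$.

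*Proof.* Equating the total jumps of $u$ gives

$$(a_-+a_+)y+a_-\big[g(\varepsilon_1^-)-g(\beta_1^-)\big]+a_+g(\varepsilon_3^-)=(a_+-a_-)\alpha+a_+g(s). \tag{6}$$

This proves (a). The function $g$ is increasing, convex and superadditive. Since $(1+r)^3\ge\frac{1+r}{1-r}$, it also satisfies

$$a_\pm\, g((1+r)t)\ge a_\pm(1+r)^3g(t)\ge a_\mp\, g(t). \tag{7}$$

In particular, $s\le(1+r)\alpha^-+\beta_3^-$.

For (b), assume $y':=y-r|\alpha|>0$. The bracket in (6) is nonnegative, and $\varepsilon_3^-\ge-\varepsilon_3\ge s+y'-\alpha^+-\beta_3^+$. Hence

$$(a_-+a_+)y'\le a_+\big(g(s)-g(\varepsilon_3^-)\big)\le a_+g'(s)(\alpha^++\beta_3^+-y'),$$

which is (b).

Suppose (c) fails. Then $\alpha+\beta_3\ge y>0$, so $|\alpha|\ge\beta_3^-$. It follows that $\varepsilon_1^-\ge\beta_1^-+\alpha^-+(1+r)\beta_3^-$. By (7), $a_-[g(\varepsilon_1^-)-g(\beta_1^-)]\ge a_+g(s)$. Now (6) gives $y\le r|\alpha|$, a contradiction.

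For (d), if $\varepsilon_1\varepsilon_3\le0$ the left side equals $|\alpha+\beta_3-\beta_1|$. If both strengths are positive use (a), and if both are negative use (b). ∎

### 2.2 The scheme

Let $\Delta t=\Delta x/\Lambda$, and let $\theta_n$ be independent and uniform in $(0,1)$. On each cell $[j\Delta x,(j+1)\Delta x)$, replace $a,q_0,u_0$ by their values at $j\Delta x$. At time $n\Delta t$, solve the Riemann problems at the cell boundaries. At time $(n+1)\Delta t$, assign to each cell the value at $(j+\theta_n)\Delta x$. The contacts do not move. We require all speeds to be less than $\Lambda/2$ in modulus.

Let $L_n$ be the sum of $|\varepsilon|$ over all 1- and 3-waves at step $n$. By (5), each Riemann problem satisfies $|\varepsilon_1|+|\varepsilon_3|\le\max(|\Delta q|/2,|\Delta u|/2a_*)$. Hence $L_0\le V/2$. The scheme preserves the limits of $(q,u)$ at $\pm\infty$. Summing (5) therefore gives, at step $n$,

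$$\mathrm{TV}q\le2L_n,\qquad \sum_{\rm shocks}a\sinh|\varepsilon|\le a^*L_n+\tfrac12a_*V,\qquad \mathrm{TV}u\le4a^*L_n+a_*V. \tag{8}$$

If $\theta_n\le1/2$, split each 3-wave at the sampling point. The waves of step $n$ then fall into groups of the form in Lemma 4, one for each new Riemann problem. The case $\theta_n>1/2$ follows by the symmetry $(x,u)\mapsto(-x,-u)$.

We use Glimm's convergence theorem [9], [7, Ch. XIII]. Suppose that, almost surely and for all small $\Delta x$, the speed condition and a fixed bound on $L_n$ hold up to time $\tau$. Then almost surely a subsequence converges to a BV solution on $[0,\tau]$. The proof rests on the sampling errors being martingale differences. It is unaffected by the cellwise constant coefficient, which tends to $a$ a.e., or by stopping the scheme when the bounds fail.

### 2.3 Proof of Theorem 3

If $A=0$, Lemma 4(d) gives $L_n\le L_0$, and (8) finishes the proof. Otherwise $0<A\le1/2$. Then $r\le1/4$ at every contact, and $a^*/a_*\le\frac{2+A}{2-A}\le\frac53$.

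We use a functional of the type in [1, 4]. Put $K=2/(2-3A)$, so that

$$2+3KA=2K,\qquad 2+KA=2K(1-A).$$

For each wave, let $Q\in[0,A]$ be the sum of $2r$ over the contacts ahead of it. These are the contacts to its right for family 3, and to its left for family 1. Set

$$R=1+KQ,\qquad S=R+KA,\qquad F_n=\sum_{\rm waves}(R\varepsilon^++S\varepsilon^-).$$

Then $L_n\le F_n$ and $F_0\le\frac{2+A}{2-3A}\frac V2\le\frac52V$. Assume $F_n\le F_0$. We show that $F_{n+1}\le F_n$.

*Step 1: $c\le1-A$ in every interaction.* We have

$$(1+2A)(2-A)(2-3A)-(1-2A)(2+A)^2=4A-6A^2+8A^3>0.$$

Since $V\le(1-2A)/A$, (8) gives

$$\sum_{\rm shocks}a\sinh|\varepsilon|\le\frac{a_*V}2\Big[1+\frac{(2+A)^2}{(2-A)(2-3A)}\Big]\le\frac{a_*}A .$$

Define $m$ by $\sinh m=1/A$. Every shock has $|\varepsilon|\le m$, and $g/\sinh$ is increasing. Hence $a_+g(s)\le a_*g(m)$, so $s\le m$. Thus

$$\frac c{1-c}\le\frac58\cdot\frac{\sqrt{1+A^2}-A}A\le\frac58\cdot\frac54\cdot\frac{1-A}A\le\frac{1-A}A .$$

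*Step 2: $F$ does not increase.* Let $R_i,S_i$ be the weights of the outgoing $i$-wave. They satisfy

$$R_i\le S_j,\qquad S_1+S_3\le2K,\qquad S_1-R_3\le2KA\le2K(1-A)\le R_i+S_i .$$

The weights of $\alpha$ exceed $R_3,S_3$ by $2Kr$. So the interaction changes $F$ by $D_1+D_3-2Kr|\alpha|$, where

$$D_1=\begin{cases}-R_1y-(R_1+S_1)\beta_1^-,&\varepsilon_1\ge0,\\ \ \ S_1y-(R_1+S_1)\beta_1^+,&\varepsilon_1\le0,\end{cases}\qquad 
D_3=\begin{cases}-R_3y-(R_3+S_3)(\alpha^-+\beta_3^-),&\varepsilon_3\ge0,\\ \ \ S_3y-(R_3+S_3)(\alpha^++\beta_3^+),&\varepsilon_3\le0.\end{cases}$$

In each case $D_1+D_3\le2Kr|\alpha|$:

- If $\varepsilon_1,\varepsilon_3\ge0$, use Lemma 4(a).
- If $\varepsilon_3\le0$, the coefficient of $y$ lies in $[0,2K]$. Use Lemma 4(b) and $2Kc\le R_3+S_3$.
- If $\varepsilon_1\le0\le\varepsilon_3$, the coefficient of $y$ is $S_1-R_3$. Use Lemma 4(c).

Thus $L_n\le\frac52V$ for all $n$. By (8), this bounds $(q,u)$ independently of $\Lambda$, so $\Lambda$ can be chosen in advance to satisfy the speed condition. Also by (8), the limit satisfies $V(t)\le(5+\frac{50}3+1)V\le23V$. ∎

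### 2.4 Local existence for Lipschitz coefficients

The existence time in the next lemma depends neither on $V$ nor on a lower bound for the pressure.

**Lemma 5.** *Let $a$ be Lipschitz with constant $\ell$. Let $q_0,u_0\in BV$ satisfy $aq_0+|u_0|\le M$, where $M\ge0$. Then a BV solution exists on $[0,\tau]$, with $\tau=\tau(M,\ell,a_*,a^*)>0$. On this interval $V(t)\le C(a^*/a_*)V$.*

*Proof.* Let $w=aq+u$ and $z=aq-u$. Let $M_n$ be the supremum of $0,w,z$ over the cell states at step $n$. Take $\Lambda=3e^{(M+1)/a_*}/a_*$, and suppose $M_n\le M+1$.

Consider a Riemann problem with left and right states labelled $-$ and $+$, and middle state $(\hat q,\hat u)$. By (5),

$$a_-\hat q+\hat u\le w_-,\qquad a_+\hat q-\hat u\le z_+ .$$

Hence $\hat q\le M_n/a_*$. The cell states obey the same bound, so the speed condition holds.

Let $\theta_n\le1/2$, and consider the state sampled in the right cell. It has $z\le z_+$. It also has $w\le w_+$, unless it is the middle state behind a 3-shock.

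In that case the shock has reached the sampling point, so

$$\hat p\ge\sqrt{\hat pp_+}\ge a_*\Lambda\theta_n\ge\theta_n.$$

Therefore $|\hat q|\le(M+1)/a_*+\log(1/\theta_n)$, while $w\le w_-+\ell\Delta x|\hat q|$. Together with the symmetric case, this gives

$$M_{n+1}\le M_n+\ell\Delta x\Big(\frac{M+1}{a_*}+\omega_n\Big),\qquad \omega_n=-\log\min(\theta_n,1-\theta_n).$$

The mean of $\omega_n$ is $1+\log2<2$. So almost surely $\sum_{n<N}\omega_n\le2N$ for large $N$.

Choose $\tau$ with $\ell\Lambda\tau\big((M+1)/a_*+2\big)\le1/2$. Then $M_n\le M+1$ up to time $\tau$, for small $\Delta x$. Lemma 4(d) gives $L_{n+1}\le(1+\ell\Delta x/a_*)L_n$, so $L_n\le3L_0$ up to time $\tau$. Now apply (8) and the convergence theorem. ∎

## 3. Entropies with variable exponents

In §§3 and 4, $a$ is Lipschitz and has finite total variation. We consider a BV solution on $[0,T']$, where $T'\le T$.

For a function of $(x,t,q,u)$, a prime and a dot denote the derivatives in $x$ and $t$ **at fixed $(q,u)$**. Subscripts $x,t$ denote derivatives after substituting the solution.

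For $a|\nu|<1$, put

$$B=\frac1{1-a^2\nu^2},\qquad E_\nu=\exp\big(B(q+\nu u)\big).$$

For constant $a$ and $\nu$, the pairs $(E_\nu/p,\ \nu E_\nu)$ are the Lagrangian form of the entropy pairs used in [10].

**Lemma 6.** *Let $\nu(x,t)$ be Lipschitz with $\sup a|\nu|<1$. Let $(\eta,\psi)$ be $(E_\nu/p,\nu E_\nu)$ multiplied by a positive locally Lipschitz function of $(x,t)$. Then*

$$\eta_t+\psi_x\le\dot\eta+\psi'. \tag{9}$$

*Proof.* Apply the BV chain rule [15, Theorem 3.96]. The diffuse parts of the derivatives satisfy $q_t=-pu_x/a^2$ and $u_t=-pq_x$. Since $B-1=a^2\nu^2B$,

$$\frac{E_\nu}p\big((B-1)q_t+B\nu u_t\big)+\nu BE_\nu(q_x+\nu u_x)=0 .$$

So the diffuse part of $\eta_t+\psi_x$ is $\dot\eta+\psi'$.

On the jump set the parameters are continuous. Almost every jump satisfies the Rankine–Hugoniot conditions and the energy inequality for frozen $a$. The entropy $\eta$ is a positive multiple of $\exp(-(B-1)\log v+B\nu u)$, so it is convex in $(v,u)$.

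Along a Hugoniot curve, the derivative of the entropy production is, up to a fixed sign, the derivative of the shock speed times a relative entropy [7, §8.5]. Here the speed is strictly monotone along the curve. Hence a jump that dissipates the energy dissipates every convex entropy. ∎

Define the Eulerian position by $X_x=v$, $X_t=u$, $X(0,0)=0$. Put

$$\sigma=\frac{2|a'|}a+\frac1{1+x^2}.$$

Fix $\Sigma\ge\int\sigma$. In this section $a_*$ and $a^*$ may be any positive lower and upper bounds for $a$. Set

$$\delta=\frac{e^{-T-\Sigma}}{4a^*},\qquad 1+\mu=\frac1{1-a_*^2\delta^2},\qquad \phi=e^{-\delta|X|},\qquad H=pe^{\delta|u|}.$$

**Proposition 7.** *There is $C$, depending only on $T,\Sigma,a_*,a^*$ and upper bounds for $p_0$ and $|u_0|$, such that*

$$\sup_{t\le T'}\int\phi H^{1+\mu}v\,dx+\int_0^{T'}\!\!\int\sigma\phi H^{1+\mu}\,dx\,dt\le C. \tag{10}$$

*Proof. Step 1: the exponents.* Define

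$$\nu_+=\frac1{4a^*}\exp\Big(-t-\int_{-\infty}^x\sigma\Big),\qquad \nu_-=\frac1{4a^*}\exp\Big(-t-\int_x^\infty\sigma\Big),$$

$$B_\pm=(1-a^2\nu_\pm^2)^{-1},\qquad Y_\pm=B_\pm(q\pm\nu_\pm u).$$

Then $\nu_\pm\ge\delta$ and $1+\mu\le B_\pm\le16/15$. From $Y_+/B_+-Y_-/B_-=(\nu_++\nu_-)u$ we get

$$\pm u=\frac{Y_\pm-Y_\mp}{B_\mp(\nu_++\nu_-)}+a^2(\nu_\mp-\nu_\pm)Y_\pm . \tag{11}$$

Direct differentiation gives

$$\dot Y_\pm=-2a^2\nu_\pm^2B_\pm Y_\pm\mp B_\pm\nu_\pm u,\qquad \pm Y_\pm'=\sigma\dot Y_\pm\pm2aa'\nu_\pm^2B_\pm Y_\pm .$$

Substituting (11), we obtain

$$\dot Y_\pm=b_\pm(Y_\mp-Y_\pm)-\gamma_\pm Y_\pm,\qquad \pm Y_\pm'=\sigma\big[b_\pm(Y_\mp-Y_\pm)-\tilde\gamma_\pm Y_\pm\big], \tag{12}$$

where

$$b_\pm=\frac{B_\pm\nu_\pm}{B_\mp(\nu_++\nu_-)},\qquad \gamma_\pm=a^2B_\pm\nu_\pm(\nu_++\nu_-),\qquad \tilde\gamma_\pm=\gamma_\pm\mp\frac{2aa'}\sigma\nu_\pm^2B_\pm .$$

Since $|2aa'|\le a^2\sigma$, all of $b_\pm,\gamma_\pm,\tilde\gamma_\pm$ lie in $[0,2]$.

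*Step 2: the space derivative.* For each $t$, solve the linear system

$$\pm m_\pm'=\sigma\big[b_\pm(m_\mp-m_\pm)-\tilde\gamma_\pm m_\pm-3\big],\qquad m_\pm(0,t)=0 .$$

Its coefficients and their $t$-derivatives are bounded by $C\sigma$. Gronwall's inequality gives $|m_\pm|+|\dot m_\pm|\le C$ on the whole line. In particular, $m_\pm$ is Lipschitz. Put

$$Z_\pm=Y_\pm+m_\pm,\qquad \psi_\pm=e^{Z_\pm},\qquad \eta_\pm=\frac{\psi_\pm}{\nu_\pm p}.$$

Lemma 6 applies to $(\eta_\pm,\pm\psi_\pm)$, with $\nu=\pm\nu_\pm$. Using (12) and the inequality $e^{s}(\tilde s-s)\le e^{\tilde s}$, we find

$$\pm\psi_\pm'=\sigma\psi_\pm\big[b_\pm(Z_\mp-Z_\pm)-\tilde\gamma_\pm Z_\pm-3\big]\le\sigma(2\psi_\mp+2-3\psi_\pm).$$

Therefore

$$\psi_+'-\psi_-'\le\sigma(4-\psi_+-\psi_-). \tag{13}$$

*Step 3: the time derivative.* By (11),

$$\delta|u|\le B_\pm\nu_\pm|u|\le b_\pm|Y_+-Y_-|+\gamma_\pm|Y_\pm|.$$

With (12), this gives

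$$e^{Y_\pm}(\dot Y_\pm+\delta|u|)\le2e^{Y_\pm}\big[b_\pm(Y_\mp-Y_\pm)^++\gamma_\pm(-Y_\pm)^+\big]\le4(e^{Y_\mp}+1).$$

Since $\dot\eta_\pm=(\dot Y_\pm+\dot m_\pm+1)\eta_\pm$, it follows that

$$\dot\eta_\pm+\delta|u|\eta_\pm\le C(\eta_++\eta_-+v). \tag{14}$$

*Step 4: integration.* Let $\mathcal E=\phi(\eta_++\eta_-)$ and $\mathcal F=\phi(\psi_+-\psi_-)$. We have $|\phi_t|\le\delta|u|\phi$ and $|\phi_x|\psi_\pm\le\delta\phi v\psi_\pm\le C\phi\eta_\pm$. Hence (9), (13) and (14) give

$$\mathcal E_t+\mathcal F_x+\sigma\phi(\psi_++\psi_-)\le C(\mathcal E+\phi v+\sigma). \tag{15}$$

Both $\mathcal E$ and $\mathcal F$ decay exponentially in $x$, because $(q,u)$ is bounded. Also $\int\phi v\,dx=\int\phi\,dX=2/\delta$, and $\mathcal E\le C\phi v$ at $t=0$. Gronwall's inequality gives

$$\sup_t\int\mathcal E\,dx+\iint\sigma\phi(\psi_++\psi_-)\,dx\,dt\le C. \tag{16}$$

Finally, $(1+\mu)\log H\le\max(0,Y_+,Y_-)$. Hence

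$$H^{1+\mu}\le C(1+\psi_++\psi_-), \tag{17}$$

and (10) follows. ∎

## 4. Proof of Theorem 2

We bound the Riemann invariants by a barrier containing $\int_x^\infty\mathcal E$. Barriers built from the integral of the mechanical energy were used by Tsuge [14] for isentropic flow.

**Proposition 8.** *The number $M=\operatorname{ess\,sup}\,(q+|u|/a)^+$, taken over $\mathbb R\times[0,T']$, is bounded in terms of $T$, $a$ and $\|(q_0,u_0)\|_\infty$.*

*Proof.* The constants $C,K,K_0,K_1$ below depend only on these quantities.

*Step 1: the source term.* By (17), $H\le C(1+\psi_++\psi_-)$. Multiplying by $\phi/p$ gives

$$\delta(|u|-|X|)\le\phi e^{\delta|u|}\le C(\phi v+\mathcal E). \tag{18}$$

Choose $R$ so that $\chi=\mathbf 1_{\{|x|>R\}}|a'|/a$ has integral at most $1/2$. By $X_t=u$, (16), (18) and Gronwall's inequality,

$$\int_{-R-1}^{R+1}|X|\,dx\le C.$$

Since $X$ increases in $x$, we get $|X|\le C$ on $[-R,R]$. There (18) gives $|u|\le C(v+\mathcal E)$. Everywhere we have $|u|/a\le M-q\le M+1/p$. Together these imply

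$$\frac{|u||a'|}{a^2}\le M\chi+K\Big(\frac{\mathcal E}2+\frac1p\Big) \tag{19}$$

for a suitable $K$.

*Step 2: the barrier.* Define the Lipschitz function

$$\Phi(x,t)=K_0+K_1t+M\int_{-\infty}^x\chi-K\int_x^\infty\mathcal E(y,t)\,dy .$$

By (16), we can choose $K_0$ so that $\Phi(\cdot,0)\ge q_0+|u_0|/a$. By (15) and (16), $\partial_t\int_x^\infty\mathcal E\le\mathcal F+C$. So we can choose $K_1$ with $\Phi_t\ge K/a_*-K\mathcal F$.

Let $1/2<\theta<1$ and $\nu=\theta/a$. Then $2\nu_+\le\nu\le1/a_*$, and $\mathcal F\le\phi\psi_+\le\nu p\,\mathcal E/2$. By (19),

$$\Phi_x+\frac{\Phi_t}{\nu p}\ge M\chi+\frac{K\mathcal E}2+\frac Kp\ge\frac{|u||a'|}{a^2}. \tag{20}$$

*Step 3: comparison.* For this $\nu$, the exponent $B=(1-\theta^2)^{-1}$ is constant. Put

$$\psi=\exp\big(B(q+\theta u/a-\Phi)\big),\qquad \eta=\frac\psi{\nu p}.$$

By (9) and (20),

$$\eta_t+\psi_x\le-B\psi\Big(\frac{\theta ua'}{a^2}+\Phi_x+\frac{\Phi_t}{\nu p}\Big)\le0 .$$

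We have $0\le\psi\le(\sup p/a_*)\eta$, and $\psi\le1$ at $t=0$. Integrate over a trapezoid whose sides have speeds $\pm\sup p/a_*$. For each $t$ and each bounded interval $J$, this shows that $\int_J\psi(x,t)\,dx$ stays bounded as $\theta\to1$. Since $B\to\infty$,

$$q+u/a\le\Phi\le K_0+K_1T+M/2\quad\text{a.e.}$$

The symmetry $(x,u)\mapsto(-x,-u)$ gives a bound of the same form for $q-u/a$. Thus $M\le C+M/2$. As $M$ is finite, $M\le2C$. ∎

By $L^1$ continuity, this bound holds at every time. So we can restart Lemma 5 with a fixed time step until time $T$ is reached. This takes finitely many steps, and each multiplies $V(t)$ by at most a fixed constant. Continuing with $T=1,2,\dots$ proves Theorem 2. ∎

## 5. A reduction lemma for Young measures

For $(q,u)\in\mathbb R^2$ and $\xi\ne\pm1$, let

$$e_\xi=\exp\frac{q+\xi u}{1-\xi^2}=\exp\Big(\frac{q+u}{2(1-\xi)}+\frac{q-u}{2(1+\xi)}\Big). \tag{21}$$

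The reductions in [10, 11] assume that $q+|u|$ is bounded above, which is not available to us. As in [10], we continue analytically in $\xi$. We then use the "lurking isometry" argument from Pick interpolation [6].

**Lemma 9.** *Let $\mathfrak m$ be a nonzero finite positive measure on $\mathbb R^2$ with $e^{q+\kappa|u|}\in L^{2+\mu}(\mathfrak m)$ for some $\kappa,\mu>0$. Put*

$$N(\xi)=\int e_\xi\,d\mathfrak m,\qquad Q(\xi)=\int(u+\xi)e_\xi\,d\mathfrak m.$$

*Suppose that, for all real $\xi,\zeta$ near $0$,*

$$(\zeta-\xi)\int e_\xi e_\zeta\,d\mathfrak m=N(\xi)Q(\zeta)-N(\zeta)Q(\xi). \tag{22}$$

*Then $\mathfrak m$ is a Dirac measure of mass one.*

*Proof.* Let $\mathcal H=L^2(\mathfrak m;\mathbb C)$. For complex $\xi$ near $0$,

$$(1+|u|)|e_\xi|\le C\big(1+e^{(1+\mu/2)(q+\kappa|u|)}\big)\in\mathcal H .$$

So $N$, $Q$ and the map $\xi\mapsto e_\xi\in\mathcal H$ are holomorphic near $0$.

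*Step 1: a resolvent formula.* For small real $\xi$, define

$$y_\xi^\pm=\big((\xi\pm i)e_\xi,\ Q(\xi)\mp iN(\xi)\big)\in\mathcal H\oplus\mathbb C .$$

Relation (22) says exactly that $\langle y_\xi^+,y_\zeta^+\rangle$ is real. Its complex conjugate is $\langle y_\xi^-,y_\zeta^-\rangle$, so the two are equal. Therefore $y_\xi^-\mapsto y_\xi^+$ extends to a linear isometry on the closed span of the $y_\xi^-$. Extend it by zero on the orthogonal complement.

Taking first components, we find an operator $W$ on $\mathcal H$ with $\|W\|\le1$, and a vector $f\in\mathcal H$, such that

$$(\xi+i)e_\xi=(\xi-i)We_\xi+\big(Q(\xi)+iN(\xi)\big)f .$$

By the identity theorem, this also holds for small complex $\xi$.

In the upper half-plane $\mathbb C^+$, the number $\omega=\frac{\xi-i}{\xi+i}$ has modulus less than one. So $\mathcal R(\xi)=(I-\omega W)^{-1}$ is holomorphic on all of $\mathbb C^+$. For small $\xi\in\mathbb C^+$,

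$$e_\xi=\frac{Q(\xi)+iN(\xi)}{\xi+i}\,\mathcal R(\xi)f . \tag{23}$$

*Step 2: integrability of a logarithm.* Let $K_1,K_2\subset\mathbb R^2$ be compact sets of positive $\mathfrak m$-measure. Put

$$N_j(\xi)=\int_{K_j}e_\xi\,d\mathfrak m,\qquad G_j(\xi)=\langle\mathcal R(\xi)f,\mathbf 1_{K_j}\rangle .$$

Each $N_j$ is holomorphic on $\mathbb C\setminus\{\pm1\}$ and positive on $(-1,1)$. By (23) and the identity theorem, $G_j\not\equiv0$ and $N_1G_2=N_2G_1$ on $\mathbb C^+$.

For $k\in\mathcal H$ and $\tilde k=\mathcal R(\xi)k$, we have

$$\operatorname{Re}\langle\mathcal R(\xi)k,k\rangle=\operatorname{Re}\langle \tilde k,\tilde k-\omega W\tilde k\rangle\ge0.$$

By polarization, $G_j$ is a linear combination of four holomorphic functions with nonnegative real part. Each such function $G$ is the quotient of the bounded holomorphic functions $G/(1+G)$ and $1/(1+G)$.

Consequently $N_1/N_2=h_1/h_2$, where $h_1,h_2$ are bounded and holomorphic on $\mathbb C^+$ and not identically zero. Such functions have boundary values a.e., and $\log|h_j|$ is locally integrable on $\mathbb R$ [8, Ch. II]. Hence

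$$\log(N_1/N_2)\in L^1(-1,1). \tag{24}$$

*Step 3: conclusion.* Suppose $q+u$ takes two values on the support of $\mathfrak m$. Choose small closed discs with $\min_{K_1}(q+u)-\max_{K_2}(q+u)=d>0$. By (21),

$$\log\frac{N_1(\xi)}{N_2(\xi)}\ge\frac d{2(1-\xi)}-C\qquad(0<\xi<1),$$

which contradicts (24). The same argument at $\xi=-1$ shows that $q-u$ is constant on the support.

So $\mathfrak m$ is a point mass, of weight $\vartheta>0$ say. Then (22) reads $\vartheta=\vartheta^2$, so $\vartheta=1$. ∎

## 6. Proof of Theorem 1

We use the div–curl lemma together with Murat's lemma [7], in the following form. Suppose $(\eta^n,\psi^n)$ and $(\tilde\eta^n,\tilde\psi^n)$ are bounded in $L^s_{\rm loc}$ for some $s>2$. Suppose also that $\eta^n_t+\psi^n_X$ and $\tilde\eta^n_t+\tilde\psi^n_X$ are locally bounded as measures. Then, with bars denoting weak limits along a subsequence,

$$\overline{\eta\tilde\psi-\tilde\eta\psi}=\overline\eta\,\overline{\tilde\psi}-\overline{\tilde\eta}\,\overline\psi . \tag{25}$$

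**Step 1: approximation.** Mollify $\rho_0\mathbf 1_{[-n,n]}+1/n$, $u_0\mathbf 1_{[-n,n]}$ and $\lambda_0$ at scale $1/n$. The resulting data are uniformly bounded, converge a.e., and satisfy $\mathrm{TV}\lambda_0^n\le\mathrm{TV}\lambda_0$. In the mass coordinate $x=\int_0^X\rho_0^n$, they satisfy the hypotheses of Theorem 2.

For each resulting solution, the map $(x,t)\mapsto(X,t)$ is bi-Lipschitz on finite time strips, with $dx=\rho\,dX$ at fixed time. Changing variables in the weak formulation turns $\eta_t+\psi_x\le f$ into

$$(\rho\eta)_t+(\rho u\eta+\psi)_X\le\rho f, \tag{26}$$

and likewise for equalities. We thus obtain exact solutions $(\rho^n,u^n,\lambda^n)$ of (2). They satisfy the energy inequality and $\mathrm{TV}\lambda^n(\cdot,t)\le\mathrm{TV}\lambda_0$.

By a diagonal argument, it suffices to prove convergence on each rectangle $\Omega=[-R,R]\times[0,T]$ in the $(X,t)$-plane.

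**Step 2: integrability.** The constants $\Sigma,\delta,\mu,C$ in Proposition 7 can be chosen independently of $n$ and $R$. The first term of (10) bounds $\int_{-R}^R\rho^n(1+|u^n|)\,dX$ uniformly for $t\le T$.

The mass coordinate satisfies $x_X=\rho^n$, $x_t=-\rho^nu^n$ and $x(0,0)=0$. Hence its mean and its oscillation over $[-R,R]$ are uniformly bounded. It follows that $\sigma\phi$ has a positive lower bound on $\Omega$, independent of $n$. The second term of (10) now gives

$$\iint_\Omega(1+\sigma^n)\,\rho^n(H^n)^{1+\mu}\,dX\,dt\le C_\Omega . \tag{27}$$

Put $\kappa=\delta/2$ and

$$P^n=(\rho^ne^{\kappa u^n},\ \rho^ne^{-\kappa u^n}).$$

By (27), $P^n$ is bounded in $L^{2+\mu}(\Omega)$. Along a subsequence it generates a Young measure $\mathfrak m_{X,t}$ on the closed quadrant $[0,\infty)^2$. The density is the function $\sqrt{P_1P_2}$, so the boundary of the quadrant represents vacuum. Let $\bar\rho$ and $\lambda$ be the weak limits of $\rho^n$ and $\lambda^n$.

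**Step 3: convergence of $\lambda^n$.** This use of the div–curl lemma is standard; compare [12]. The fields $(0,\lambda^n)$ and $(0,(\lambda^n)^2)$ are bounded, and their divergences are bounded as measures. Pair them in (25) with the divergence-free fields $(\rho^n,\rho^nu^n)$ and $(\rho^n\lambda^n,\rho^n\lambda^nu^n)$. This gives

$$\bar\rho\;\overline{\lambda^2}=\overline{\rho\lambda^2}=\overline{\rho\lambda}\;\lambda=\bar\rho\,\lambda^2 .$$

Hence $\lambda^n\to\lambda$ in $L^2(\Omega\cap\{\bar\rho>0\})$.

**Step 4: entropy production.** Take a constant $\nu$, so small that $|\nu|\le\kappa/2$ and $1\le B\le1+\mu/4$ for every value of $\mathsf a$. By (9) and (26), omitting the index $n$,

$$\Big(\frac{E_\nu}{a^2}\Big)_t+\Big(\Big(\frac u{a^2}+\nu\Big)E_\nu\Big)_X\le\rho\,\nu\,\frac{B'}B\,E_\nu\log E_\nu . \tag{28}$$

Here the prime is still the derivative in the mass coordinate.

We have $|B'|\le C\sigma$ and $E_\nu\le H^B$. So the right side of (28) is at most $C\rho\sigma(1+H^{1+\mu})$ in modulus. This is bounded in $L^1(\Omega)$, by (27) and $\int\sigma\,dx\le\Sigma$. Moreover,

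$$(1+|u|)E_\nu\le C\big(\rho^{1/4}|P|^{3/4}\big)^B\le C\big(1+|P|^{1+\mu/4}\big). \tag{29}$$

Thus the field in (28) is bounded in $L^s(\Omega)$, with $s=(2+\mu)/(1+\mu/4)>2$.

The right side of (28) minus the left side is a nonnegative distribution. Testing it with a fixed cutoff shows that its mass is locally bounded, uniformly in $n$. So (25) applies to any two of these fields.

**Step 5: reduction.** By (29), the fields in (28) are continuous functions of $(P,\lambda)$ that vanish on the boundary of the quadrant. Their products are uniformly integrable. By Step 3, on $\{\bar\rho>0\}$ the weak limits of the fields and of their products are integrals against $\mathfrak m_{X,t}$, with $a=\mathsf a(\lambda(X,t))$ frozen.

Put $\xi=a\nu$ and $\tilde u=u/a$. The field in (28) becomes

$$\big(a^{-2}e_\xi,\ a^{-1}(\tilde u+\xi)e_\xi\big),\qquad e_\xi=e_\xi(q,\tilde u).$$

Restrict $\mathfrak m_{X,t}$ to the open quadrant and use $(q,\tilde u)$ as coordinates there. At a.e. point with $\bar\rho>0$, this restriction is nonzero and satisfies the moment condition of Lemma 9.

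By (25), it satisfies (22) for the parameters corresponding to small rational $\nu$. By dominated convergence, it satisfies (22) for all small real parameters. Lemma 9 shows that the restriction is a Dirac measure of mass one. It is therefore all of $\mathfrak m_{X,t}$.

**Step 6: the limit.** Set $\rho=\bar\rho$. On $\{\rho>0\}$, Steps 3 and 5 show that $(\rho^n,u^n,\lambda^n)$ converges in measure to a limit $(\rho,u,\lambda)$. On $\{\rho=0\}$, the measure $\mathfrak m_{X,t}$ is carried by the boundary of the quadrant, and we set $u=0$.

Since $\kappa|u|=\log(\max(P_1,P_2)/\rho)$ in the open quadrant, every density and flux in (2) and in the energy inequality is a continuous function of $(P,\lambda)$ that vanishes on the boundary. Each is bounded by $C(1+|P|^2)$. By the $L^{2+\mu}$ bound, all of them converge in $L^1(\Omega)$ to their values at $(\rho,u,\lambda)$. The initial terms converge by dominated convergence.

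Hence the limit solves (2) with the given data and satisfies the energy inequality. The bound on $\rho e^{\kappa|u|}$ follows from Fatou's lemma. The bound on $\mathrm{TV}\lambda$ follows from lower semicontinuity. ∎
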